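# Sharp Storage and Retrieval Thresholds for Bistable Gradient Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the error-free and small-error storage capacities of the bistable gradient network, a Hebbian network of $N$ double-well units, at every coupling strength $\gamma$. A pattern is stored without error up to $K_+^2N/(2\ln N)$ patterns. For $\gamma>1/3$, corrupted inputs are repaired perfectly up to $K_-^2N/(2\ln N)$ patterns. Both thresholds are sharp, and

$$K_\pm=\frac{2+2\gamma}{2+3\gamma}\left(1\pm\frac{2}{3\gamma\sqrt{3(1+\gamma)}}\right).$$

With $\alpha N$ patterns and $\gamma\sqrt\alpha$ small, the best and the worst attractors near a pattern have error fractions $e^{-K_+^2/2\alpha}$ and $e^{-K_-^2/2\alpha}$, to leading order in the exponent. By these measures the network stores more than the Hopfield network exactly when $\gamma<\gamma_*\simeq1.05$, and its capacity diverges as $\gamma^{-2}$ at weak coupling. The results are proved without any replica or mean-field assumption.

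## I. Introduction

This paper concerns the memory capacity of the bistable gradient network (BGN) [1–3] and its relation to that of the Hopfield network (HN). We first recall the model. The state $x\in\mathbb R^N$ descends the energy $H$:

$$\dot x_i=-V'(x_i)+h_i,\qquad H=\sum_iV(x_i)-\tfrac12\,x\cdot Ax,\qquad V(x)=\frac{x^4}4-\frac{x^2}2. \tag{1}$$

Here $h=Ax$ is the field, $A=\gamma W$, and $W=\Xi\Xi^T/N-\alpha I$ is the Hebb matrix. The columns of $\Xi$ are $p=\alpha N$ patterns of independent uniform signs. With $x_c=1/\sqrt3$ and $h_c=2/(3\sqrt3)$,

$$V'(x)+h_c=(x-x_c)^2(x+2x_c), \tag{2}$$

so a node is bistable when $|h_i|<h_c$. An *error* relative to a pattern $\xi$ is a node with $\xi_ix_i\le0$. A state with $n$ errors has bit overlap $b=1-2n/N$.

For finite $p$, McGraw and Menzinger [2] found retrieval states $a\xi$, where $a=\sqrt{1+\gamma}$, and showed that sign errors are corrected when $\gamma>1/3$. In [3] they simulated high loading at a few values of $\gamma$. The BGN did worse than the HN at $\gamma=2$ and better at $\gamma=1$ and $0.5$. At $\gamma=0.5$ retrieval was incomplete, which they attributed to a funnel of local minima. We know of no analytical determination of the capacity of (1).

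Much more is known for the HN. A given pattern is a fixed point up to $p\sim N/(2\ln N)$ and not beyond [4,5]. At small fixed $\alpha$ the error fraction is $e^{-1/2\alpha}$ to exponential order [6,7]. Hysteresis is known to improve networks of binary neurons [8,9]. Analog neurons amplify crosstalk through their susceptibility, an effect treated by nonrigorous mean-field methods in [10] and, for related optical networks, in [11]. The BGN has both hysteresis and amplification, and we find that their balance is described by

$$K_\pm=\frac1\Lambda\Big(1\pm\frac{h_c}{\gamma a}\Big),\qquad \Lambda=\frac{2+3\gamma}{2+2\gamma},\qquad \epsilon_\pm=e^{-K_\pm^2/2\alpha}. \tag{3}$$

The best attractor near a pattern has about $N\epsilon_+$ errors (Theorem 1). For $\gamma>1/3$ the worst has about $N\epsilon_-$ errors, and the logarithm of the number of nearby attractors, distinguished by their signs, is also about $N\epsilon_-$ (Theorem 2). Setting $N\epsilon_\pm=1$ gives the thresholds in the abstract.

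We use the cavity idea [12], applied along trajectories as in [13], together with energy barriers and submatrix bounds in the spirit of [14,15]. The main new step is a field estimate that holds uniformly over the possible motions of the nodes that leave their wells.

Section II treats the crosstalk and proves this estimate. Section III applies it to the stability of the memory states, and Section IV to retrieval and the energy landscape. Section V comments on the simulations of [3], and Section VI discusses what remains open.

## II. Crosstalk and its amplification

### A. Conventions and basic estimates

We let $N\to\infty$ at fixed $\gamma$ in one of two regimes:

- *extensive loading*, where $\alpha$ tends to a positive constant;
- *logarithmic loading*, where $p\sim\lambda N/(2\ln N)$ with $\lambda>0$ fixed.

"With high probability" (whp) means with probability tending to one. Statements concern one given pattern, and hence all but a vanishing fraction of the patterns.

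The small parameter is $g=\gamma\sqrt\alpha$. It tends to zero at logarithmic loading, and it can be small at large $\alpha$ if the coupling is weak. Fix $\Gamma\ge\gamma$ and $0<\eta\le1/100$, and write

$$n\approx N\epsilon\quad\text{for}\quad\lfloor N\epsilon^{1+\eta}\rfloor\le n\le N\epsilon^{1-\eta}.$$

A tolerance $\delta\le1/25$ is chosen after $\Gamma$ and $\eta$, and $g$ is taken small last. The constants $c>0$, and those in $\lesssim$ and $O(\cdot)$, depend only on $\Gamma$ and $\delta$. Note that $\gamma K_+$ is bounded above and below for $\gamma\le\Gamma$, so $\ln(1/\epsilon_+)$ is of order $g^{-2}$.

By changing signs of coordinates, we take the given pattern to be the first one and equal to $\mathbf 1$. Let $\mathbf m(x)=\Xi^Tx/N$ be the vector of overlaps, and let $\mathbf e$ be the first unit vector of $\mathbb R^p$. Put

$$\zeta=\mathbf m(\mathbf 1)-\mathbf e,\qquad C=W\mathbf 1-\mathbf 1=\Xi\zeta-\alpha\mathbf 1 .$$

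Thus $C_i$ is the bare crosstalk at node $i$. Norms are Euclidean or operator norms. A subscript $S$ keeps only the rows or coordinates in $S$.

**Lemma 1.** There is an absolute constant $L$ such that the following hold whp.

1. $\|W\|\le1+L\sqrt\alpha$, and $\|W_S\|\le L(\sqrt\alpha+\sqrt{s\ln(e/s)})$ for every set $S$, where $s=|S|/N$.
2. $\sum_iC_i^k\le L\alpha^{k/2}N$ for $k=2,4,6$.
3. $\|\mathbf m(C)-\zeta\|\le L\alpha$ and $\|WC-C\|\le L\alpha\sqrt N$.
4. For fixed $k>0$ with $k^2/\alpha$ large enough in terms of $\eta$, both $\#\{C_i<-k\}$ and $\#\{|C_i|>k\}$ are $\approx Ne^{-k^2/2\alpha}$.

*Proof.* An $n_1\times n_2$ random sign matrix $G$ satisfies $\|G^TG/n_1-I\|\le\max(d,d^2)$ with probability at least $1-2e^{-t^2}$, where $d=O((\sqrt{n_2}+t)/\sqrt{n_1})$ [16, Theorem 4.6.1]. Applying this to $\Xi$ if $\alpha\le1$, and to $\Xi^T$ otherwise, bounds $\|W\|$. That also bounds $\|W_S\|$ if $\alpha>1$. For $\alpha\le1$, apply it to each $\Xi_S$ with $t^2=2|S|\ln(e/s)$, take a union bound, and use $\|W_S\|\le\|\Xi_S\|\|\Xi\|/N+\alpha$. This proves item 1.

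The variable $NC_i+1$ is a sum of $(N-1)(p-1)$ independent signs, so

$$\Pr(|C_i+1/N|>k)\le2e^{-k^2/2\alpha}. \tag{4}$$

Take $n=\lfloor N^{1-\nu}\rfloor$ with $\nu>0$ small, and put $R_\mu=\sum_{j>n}\Xi_{j\mu}$ for $\mu\ge2$. By Hoeffding's inequality, whp

$$C_i=N^{-1}\sum_{\mu\ge2}\Xi_{i\mu}R_\mu+o(\sqrt\alpha)\qquad\text{for all }i\le n.$$

Given $R$, these $n$ sums are independent. Whp they have variance $(1+o(1))\alpha$ and summands bounded by $N^{-1/2}\ln N$. The empirical law of $C_i/\sqrt\alpha$ on this block therefore tends in probability to the standard Gaussian. By exchangeability, so does the empirical law over all nodes. Since (4) bounds the eighth moments, item 2 follows, as does item 4 at extensive loading.

At logarithmic loading, the upper bound in item 4 follows from (4) and Markov's inequality. For the lower bound we use Kolmogorov's converse exponential inequality [17, Lemma 8.1]: an independent centred sum of variance $v$, with summands bounded by $d$, exceeds $k$ with probability at least $e^{-(1+o(1))k^2/2v}$ when $k^2/v\to\infty$ and $kd/v\to0$. Given $R$, the count in the block thus dominates a binomial variable of mean $N^{1-\nu-k^2/\lambda+o(1)}$. Take $\nu<\eta k^2/\lambda$.

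For item 3, whp $\|\zeta\|^2=(1+o(1))\alpha$. With $Q=\Xi^T\Xi/N$,

$$\mathbf m(C)-\zeta=(Q-I-\alpha I)\zeta-\alpha\mathbf e,\qquad WC-C=\Xi(\mathbf m(C)-\zeta)-\alpha C+\alpha\mathbf 1 .$$

For $\alpha\le1$ use $\|Q-I\|=O(\sqrt\alpha)$. For $\alpha>1$, bound each term on the left sides separately by items 1 and 2. ∎

Two deterministic facts will also be used. First, the equilibrium equations express each $x_i^3$ linearly in $x$. Their quotient ring is spanned by $3^N$ monomials, so they have finitely many solutions. Hence every trajectory converges, and the attractors are exactly the local minima of $H$. Since $W_{ii}=0$, a local minimum has $|x_i|\ge x_c$ for all $i$.

Second, the Hessian of $H$ is at least $-(1+\|A\|)I$. Therefore $\frac d{dt}\|\dot x\|^2\le-2(1+\|A\|)\dot H$. Integrating, for any start in $[-a,a]^N$,

$$\|\dot x(t)\|\lesssim\sqrt N\qquad\text{for all }t. \tag{5}$$

### B. The amplified field

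Start from $M_0\mathbf 1$, where $M_0\in\{1,a\}$, and expand (1) to first order in $C$. This gives the trial state and field

$$\hat y=M(\mathbf 1+qC),\qquad \hat h=\gamma M\big(\mathbf 1+(1+q)C\big), \tag{6}$$

where $\dot M=a^2M-M^3$, $\dot q=\gamma-2M^2q$, $M(0)=M_0$ and $q(0)=0$. We have $1\le M\le a$ and $0\le q\le\gamma/2$. With $\tau=2a^2t$ and $q_\infty=\gamma/(2a^2)=\Lambda-1$, the solutions are

$$
\begin{aligned}
M_0=a:&\quad M=a, & q&=q_\infty(1-e^{-\tau});\\
M_0=1:&\quad M^2=\frac{a^2e^\tau}{e^\tau+\gamma}, & q&=q_\infty\frac{e^\tau-1+\gamma\tau}{e^\tau+\gamma}.
\end{aligned}\tag{7}
$$

In both cases $\hat h_i$ tends to

$$h_i^\infty=\gamma a(1+\Lambda C_i).$$

The crosstalk is thus amplified by $\Lambda$, and $h_i^\infty=\mp h_c$ exactly when $C_i=-K_\pm$. By item 4 of Lemma 1, used with $\eta/4$, we can fix $\delta$ so small that

$$\lfloor N\epsilon_\pm^{1+\eta/2}\rfloor\le\#\{h_i^\infty<\mp h_c+\Delta\}\le N\epsilon_\pm^{1-\eta/2}\qquad\text{for }|\Delta|\le10a\delta. \tag{8}$$

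Whenever the lower signs are used, we assume $\gamma>1/3$, so that $K_->0$, and we let $\delta$ and the bound on $g$ depend on $\gamma$.

The expansion alone proves nothing about errors, since these occur at rare nodes whose displacements are not small. The rest of this section shows that $\hat h$ remains accurate at such nodes.

### C. A uniform estimate of the field

Put $\theta=x_c+\delta$ and $\kappa=3\theta^2-1\in(0,1)$. Let $\psi(x)=(x-\theta)^2(x+2\theta)$ on $[-2\theta,\theta]$, and $\psi=0$ elsewhere. Then $\psi$ is Lipschitz and $0\le\psi\le1$. The function $U'=V'-\psi$ replaces $V'$ on that interval by its tangent at $\theta$, so its slope is at least $\kappa$ everywhere. Consider

$$\dot y=-U'(y)+Ay+f(t),\qquad y(0)=M_0\sigma, \tag{9}$$

where $\sigma\in\{\pm1\}^N$. We call $(\sigma,f)$ a *drive on $F$* if

- $\sigma_i=1$ and $f_i=0$ outside $F$;
- $|f_i|\le1$ and $\|\dot f\|\le L_1\sqrt N$.

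A true trajectory solves (9) with $f=-\psi(x)$. By (5), we can fix $L_1$ so that this $f$ meets the second condition.

**Lemma 2.** There is $r>0$ such that the following holds whp for small $g$. Let two paths solve the differential equation in (9) with arbitrary forcings $f,\tilde f$, and let both stay in the tube $\|y-M(t)\mathbf 1\|\le r\sqrt N$. Then their difference $d$ satisfies, for $t\ge t'$,

$$\|d(t)\|\lesssim e^{-\kappa(t-t')/2}\|d(t')\|+\sup_{[t',t]}\|f-\tilde f\|. \tag{10}$$

The same is true if some nodes are clamped at zero in both paths.

*Proof.* We have $\dot d=-(D-A)d+f-\tilde f$, where $D$ is diagonal and $D_{ii}\ge\kappa$. After a bounded time, $M\ge a-1/20$. Both paths then exceed $a-1/10$ outside a set $S$ of at most $800r^2N$ nodes, and there $D_{ii}\ge3(0.9a)^2-1\ge1+\gamma$. Also,

$$d\cdot Ad\le(\gamma+Lg)\|d_{S^c}\|^2+2\|A_S\|\|d\|^2. \tag{11}$$

By Lemma 1, $d\cdot(D-A)d\ge\kappa\|d\|^2/2$ for small $r$ and $g$. During the bounded initial interval the growth rate is at most $\|A\|$. Clamping only restricts these inequalities to vectors that vanish on the clamped nodes. ∎

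For $1\le M\le a$ we have $U'(M+v)=V'(M)+V''(M)v+O(v^2+|v|^3)$. Also $A\hat y=\hat h+\gamma Mq(WC-C)$. By Lemma 1, $\hat y$ therefore solves (9) with a forcing of norm $O(g^2\sqrt N)$. Since $\|\hat y-M\mathbf 1\|\lesssim g\sqrt N$, Lemma 2 gives

$$\|y-\hat y\|\lesssim g^2\sqrt N+\sqrt{|F|} \tag{12}$$

for every drive with $|F|/N$ small. Here and below, (10) is applied up to the first exit from the tube. The resulting bound keeps the path within half the radius, so no exit occurs.

Call node $i$ *moderate* if $|C_i|\le2K_+$. Whp at most $N\epsilon_+^2$ nodes are not moderate. At moderate nodes, $\hat y_i$ and $\hat h_i$ are $O(1)$. Define

$$E_i(t)=\big(|(Ay)_i-\hat h_i|-\delta\big)_+,\qquad n_\phi=\lfloor N\max(\phi^{5/4},\epsilon_+^2)\rfloor .$$

**Proposition 3.** There is $\phi_0>0$ such that the following holds whp for small $g$. For all $\phi\le\phi_0$, all drives on at most $\phi N$ nodes, and all $t\ge0$,

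$$\#\{i\text{ moderate}:E_i(t)>0\}\le n_\phi,\qquad\sum_{i\text{ moderate}}E_i(t)\le2\delta n_\phi. \tag{13}$$

*Proof.* Let $s_0$ be a small constant, and let $n=sN$ be an integer with $\epsilon_+^2\le s\le s_0$. We show that, for every set $S$ of $n$ moderate nodes and every drive on at most $s^{4/5}N$ nodes,

$$\sup_t\|A_Sy-\hat h_S\|\le\delta\sqrt n. \tag{14}$$

This suffices. Taking $n=n_\phi+1$ gives the first bound in (13). If $n_\phi\ge1$, the Cauchy–Schwarz inequality bounds the sum by $\delta n\le2\delta n_\phi$. If $n_\phi=0$, the sum vanishes.

Put $\omega=\sqrt{s_0}+\max_{|S|\le s_0N}\|A_S\|$. By Lemma 1, $\omega$ is as small as we wish when $s_0$ and $g$ are small.

*Step 1: remove $S$.* Let $P$ set the coordinates in $S$ to zero. Let $\bar y$ solve (9) with $S$ clamped at zero, and let $\bar y^0$ be this solution for the drive $(\mathbf 1,0)$. These paths depend only on the rows of $\Xi$ outside $S$. The path $P\hat y$ solves the clamped equation with a forcing of norm $O((g^2+\sqrt s)\sqrt N)$. Hence (10) gives

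$$\|\bar y^0-\hat y\|\lesssim(g^2+\sqrt s)\sqrt N,\qquad\|\bar y-\bar y^0\|\lesssim s^{2/5}\sqrt N. \tag{15}$$

Applied to small time shifts, (10) also gives $\|\dot{\bar y}\|\lesssim\sqrt N$ and $\|\dot{\bar y}^0\|\lesssim e^{-\kappa t/2}\sqrt N$.

*Step 2: write the cavity fields as sums of signs.* If $v$ vanishes on $S$, then $A_Sv=\gamma\,\Xi_S\mathbf m(v)$. Also $\hat h=M(1+q)A\mathbf 1-\gamma Mq\mathbf 1$. With $d=\bar y-\bar y^0$, it follows that

$$A_S\bar y-\hat h_S=\Xi_S\beta(t)+\gamma\,\Xi_S\mathbf m(d)+O(\omega\sqrt n), \tag{16}$$

$$\beta=\gamma\big[\mathbf m(\bar y^0)-M(1+q)\mathbf m(P\mathbf 1)+Mq\,\mathbf e\big].$$

Replacing $\bar y^0$ by $\hat y$ and $P\mathbf 1$ by $\mathbf 1$ turns $\beta$ into $\gamma Mq(\mathbf m(C)-\zeta)$, which is $O(g^2)$. Since $\gamma\|\mathbf m(v)\|\lesssim\|v\|/\sqrt N$ for all $v$, (15) yields

$$\|\beta\|\lesssim g^2+\sqrt s,\qquad\gamma\|\mathbf m(d)\|\lesssim s^{2/5}. \tag{17}$$

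*Step 3: reduce to finitely many vectors.* Let $T_s$ be a large constant multiple of $\ln(1/s)$, and use a time grid of spacing $\sqrt s$. The derivatives of $\bar y^0/\sqrt N$, $M$ and $q$ decay exponentially. So each $\Xi_S\beta(t)$ is within $O(\omega\sqrt n)$ of its value at one of $O(T_s/\sqrt s)$ grid times.

Next we cover all possible vectors $d$, over all drives and times, with precision $O(\sqrt n)$. Each of the following operations changes $d(t)$ by $O(\sqrt n)$.

- Move $t$ to the grid.
- Sample $f$ on the grid and round its entries to multiples of $\sqrt s$. This changes the forcing by $O(\sqrt n)$, so (10) applies.
- If $t>2T_s$, replace the states at time $t-T_s$ by $\bar y^0(\infty)$. By (10), their earlier history is forgotten to this precision.

The result is specified by $F$, $\sigma$, $\min(t,2T_s)$ and $O(|F|T_s/\sqrt s)$ rounded numbers. There is therefore a net $\mathcal D$, consisting of possible vectors $d$, with

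$$\ln|\mathcal D|\lesssim s^{4/5}Ns^{-1/2}\ln^2(1/s)=n\,s^{-7/10}\ln^2(1/s).$$

Replacing $d$ by its net point changes $A_Sd$ by $O(\omega\sqrt n)$.

*Step 4: take a union bound.* Consider the event that (17) holds and a net of this size exists. It depends only on the rows outside $S$. It occurs whenever the conclusions of Lemma 1 hold and $S$ is moderate. Condition on the rows outside $S$, on this event, and choose the net from those rows.

For a fixed vector $v$, the entries of $\Xi_Sv$ are independent and satisfy $\mathbb E\exp(c(\Xi_Sv)_i^2/\|v\|^2)\le2$. Thus

$$\Pr\big(\|\Xi_Sv\|>\delta\sqrt n/4\big)\le2^ne^{-cn/\|v\|^2}.$$

By (17), the probability that this happens for some grid value of $\beta$, or for some $\gamma\mathbf m(d)$ with $d\in\mathcal D$, is at most

$$2^n\Big[O(T_s/\sqrt s)\,e^{-cn/(g^4+s)}+|\mathcal D|\,e^{-cns^{-4/5}}\Big]\le(s/e)^{3n}.$$

The last inequality holds for small $g$ and $s_0$, because $\ln(1/s)\lesssim g^{-2}$ and $4/5>7/10$. There are at most $(e/s)^n$ sets $S$, and $\sum_{1\le n\le N}(n/eN)^{2n}\to0$. So whp, in all cases simultaneously, (16) has norm at most $(\delta/2+O(\omega))\sqrt n$.

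*Step 5: restore $S$.* Let $Y=\sup_t\|y_S\|$, which is finite by (12). The path $Py$ solves the clamped equation with an extra forcing of norm at most $\omega Y$. By (10), $\|A_Sy-A_S\bar y\|\lesssim\omega Y$.

Since $U'$ has slope at least $\kappa$, the equation for $y_S$ gives

$$Y\lesssim\sqrt n+\sup_t\|A_Sy\|\lesssim\sqrt n+\omega Y.$$

For small $\omega$ this implies $Y\lesssim\sqrt n$, and (14) follows. ∎

For equilibria the estimate takes a simpler form. Write $u=x-a\mathbf 1$ and $B_\rho=\{\|u\|\le\rho\sqrt N\}$. Call a node *exceptional* if $|h_i-h_i^\infty|>\delta$.

**Corollary 4.** For small $\rho$ and $g$, the following holds whp. Let $x\in B_\rho$ be an equilibrium, and let $F=\{i:x_i<\theta\}$. Suppose that all but at most $N\epsilon_\pm$ nodes of $F$ have $h_i\le\mp h_c+\delta$. Then $|F|\le N\epsilon_\pm^{1-\eta}$, and at most $N\epsilon_\pm^{6/5}$ nodes are exceptional.

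*Proof.* We have $\phi=|F|/N\le16\rho^2\le\min(\phi_0,1/16)$. Take $M_0=a$ and the constant drive $(\mathbf 1,-\psi(x))$. The state $x$ is stationary for (9), so $y(t)\to x$ by (10). By (13), at most $N(\phi^{5/4}+2\epsilon_+^2)$ nodes are exceptional. Together with (8), this gives

$$\phi\le\epsilon_\pm+\epsilon_\pm^{1-\eta/2}+\phi^{5/4}+2\epsilon_+^2 .$$

Since $\phi^{5/4}\le\phi/2$, the first claim follows. The second follows from $\frac54(1-\eta)>\frac65$. ∎

## III. Memory states and their remanent overlap

By a *standard start* we mean $x(0)=a\xi$ for any $\gamma$, or $x(0)=\xi$ for $\gamma\le2$. The latter is the protocol of [3], and it covers every coupling simulated there.

**Theorem 1.** For every $\Gamma$ and $\eta$ there are $g_0,t_1>0$ such that the following hold whp, in either regime, whenever $\gamma\le\Gamma$ and $\lim g<g_0$.

(a) The least number of errors among all local minima of $H$ is $\approx N\epsilon_+$.

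(b) The trajectory from a standard start has at most $N\epsilon_+^{1-\eta}$ errors for $0\le t\le T$, and $\approx N\epsilon_+$ errors for $t_1\le t\le T$. Here $T=\epsilon_+^{-1/5}$. At logarithmic loading with $\lambda<\frac65K_+^2$, one may take $T=\infty$.

At logarithmic loading, $N\epsilon_+=N^{1-K_+^2/\lambda+o(1)}$, and $\eta$ is arbitrary. So for $\lambda<K_+^2$ no sign ever changes, while for $\lambda>K_+^2$ no attractor is free of errors. The error-free capacity is

$$p_{\rm store}\sim K_+^2\,\frac N{2\ln N}.$$

At extensive loading, let $\alpha_\epsilon$ be the infimum of the loadings at which it ceases to be true whp that some local minimum has error fraction at most $\epsilon$. Part (a) gives

$$\alpha_\epsilon\sim\frac{K_+^2}{2\ln(1/\epsilon)}\qquad(\epsilon\to0),$$

uniformly in $0<\gamma\le\Gamma$.

### A. The best attractor

To construct local minima, we charge each wrong sign slightly less than the energy $3/4$ that a node releases when it falls from $x_c$ to $-2x_c$. The device is related to the energetic formulation of hysteresis [18]. We use the identity

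$$H(x)-H(a\mathbf 1)=\tfrac14\sum_i(x_i^2-a^2)^2-\gamma a\,C\cdot u-\tfrac\gamma2\,u\cdot(W-I)u. \tag{18}$$

**Lemma 5.** Let $\sigma\in\{\pm1\}^N$ have $n$ negative entries, and let $x$ be a global minimizer of

$$G(x)=H(x)+(\tfrac34-\delta)\,\#\{i:\sigma_ix_i<x_c\}.$$

(a) The state $x$ is a local minimum of $H$, and $\sigma_ih_i\le-h_c+\delta$ wherever $\sigma_ix_i<0$.

(b) For small $g$, whp $\|u\|^2\lesssim g^2N+n$, simultaneously for all $\sigma$. The same bound holds for every local minimum with $n$ errors.

*Proof.* A minimizer exists because $G$ is coercive and lower semicontinuous. By symmetry, consider a node with $\sigma_i=1$. By (2), $V(x)+h_cx$ has its global minimum at $-2x_c$, and its value at $x_c$ is higher by $3/4$.

Suppose $x_i=x_c$. Increasing $x_i$ costs no penalty, so $h_i\le-h_c$. Moving the node to $-2x_c$ would then lower $G$ by at least $\delta$, which is impossible. Hence the penalty is constant near $x$, and $x$ is a local minimum of $H$.

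If $x_i<0$, then $x_i\le-x_c$. Comparison with the value $x_c$ gives $(h_i+h_c)(x_c-x_i)\le\delta$. Since $2x_c>1$, this proves (a).

For (b), use $G(x)\le G(a\mathbf 1)$ in (18), together with the scalar inequality

$$\tfrac14(x^2-a^2)^2+\tfrac12\,1_{x<0}\ge c(x-a)^2.$$

Lemma 1 then gives $(c-Lg)\|u\|^2\lesssim g\sqrt N\|u\|+n$, as required.

For a general local minimum, multiplying the equilibrium equations by $u$ gives

$$\sum_ix_i(x_i+a)u_i^2=\gamma a\,C\cdot u+\gamma\,u\cdot(W-I)u.$$

A term on the left is at least $u_i^2/2$ if $x_i\ge x_c$, and at least $u_i^2/2-O(1)$ if $x_i<0$. The same bound follows. ∎

*Proof of Theorem 1(a).* At an equilibrium, a node with $x_c\le x_i<\theta$ has $h_i=V'(x_i)\le-h_c+\delta$, by (2). The minimizer in Lemma 5 with $\sigma=\mathbf 1$ therefore satisfies the hypotheses of Corollary 4 with the upper signs. This gives the upper bound.

Now take any local minimum with at most $N\epsilon_+$ errors. By Lemma 5(b), Corollary 4 applies to it too. Every unexceptional node with $h_i^\infty<-h_c-\delta$ has $h_i<-h_c$, and is therefore an error. By (8), there are at least $\lfloor N\epsilon_+^{1+\eta/2}\rfloor-N\epsilon_+^{6/5}$ such nodes. This exceeds the claimed lower bound whenever that bound is nonzero. ∎

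### B. The trajectory from a pattern

*Proof of Theorem 1(b).* Let $\hat h^\pm$ be the field (6) evaluated at $C_i=-K_\pm$:

$$\hat h^\pm=\mp h_cM/a-\gamma MK_\pm(q-q_\infty). \tag{19}$$

For $M_0=1$, the factor $q$ overshoots $q_\infty$. We first check that this transient cannot dislodge a node. We claim that

$$\dot z\le-V'(x_c+z)+\hat h^+ \tag{20}$$

holds with $z=0$ if $M_0=a$, and with $z=\frac13e^{-\tau/2}$ if $M_0=1$ and $\gamma\le2$.

The first case is immediate from (7). In the second,

$$q-q_\infty\le\gamma q_\infty(\tau-\tfrac32)_+e^{-\tau}\le0.35\,\gamma q_\infty e^{-\tau/2},\qquad\gamma aK_+q_\infty=\frac{\gamma(\gamma a+h_c)}{2+3\gamma}<1.$$

Thus $\hat h^+\ge-h_c-1.05\gamma z$. By (2), $V'(x_c+z)+h_c=\sqrt3z^2+z^3\le0.69z$. Since $\dot z=-(1+\gamma)z$ and $0.69+1.05\gamma\le1+\gamma$, (20) follows.

Call a moderate node *safe* if $h_i^\infty\ge-h_c+10a\delta$. At most $2N\epsilon_+^{1-\eta/2}$ nodes are not safe. A safe node has $\hat h_i\ge\hat h^++5\delta$, so $h_i\ge\hat h^++4\delta-E_i$, where $E_i$ is evaluated along $x$.

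Put $\ell=x_c+2\delta+z<1$. Since $V''\le2$ on $[x_c,1]$, (20) gives $\dot\ell\le-V'(\ell)+\hat h^++4\delta$. As $V'$ is increasing above $x_c$, we have $\frac d{dt}(\ell-x_i)_+\le E_i$ until $x_i$ reaches $\theta$. So a safe node can reach $\theta$ by time $t$ only if $\int_0^tE_i\ge\delta$.

Set $\phi=\epsilon_+^{1-\eta}$. Suppose that at most $\phi N$ nodes have gone strictly below $\theta$ by a time $t\le T$. Then $-\psi(x)$, frozen after time $t$, is a drive to which (13) applies. The number of nodes that have reached $\theta$ is therefore at most

$$2N\epsilon_+^{1-\eta/2}+2t\lfloor N\epsilon_+^{1.23}\rfloor\le\phi N.$$

All other nodes stay above $\theta$ a little longer, so the supposition persists up to $T$. If $\lambda<\frac65K_+^2$, the floor is zero and there is no restriction on $t$. This proves the upper bound.

For the lower bound, take a moderate node with $h_i^\infty<-h_c-3\delta$. After a bounded time $t_2$, it has $h_i\le-h_c-\delta+E_i$. Put $t_3=\frac12+3/\delta$ and $t_1=t_2+t_3$, and let $t_1\le t\le T$. By (13), all but $4\delta t_3n_\phi$ of these nodes satisfy $\int_{t-t_3}^tE_i\le\frac12$.

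For such a node, put $v(t')=x_i(t')-\int_{t-t_3}^{t'}E_i$. By (2), $\dot v\le-v^2$ while $v\ge2$, and $\dot v\le-\delta$ while $v\ge-1$. Hence $v(t)\le-1$ and $x_i(t)\le-\frac12$. The count (8) completes the proof. ∎

### C. An explicit bound at weak coupling

Lemma 5(a) also gives a bound with no unspecified constants.

**Proposition 6.** At extensive loading, for all $\alpha$ and $\gamma$, whp there is a local minimum with

$$b\ge1-\tfrac83\,g(1+\gamma+g)-o(1).$$

*Proof.* The largest eigenvalue of $\Xi\Xi^T/N$ tends to $(1+\sqrt\alpha)^2$ [19]. Hence $H/N\ge-(a^2+2g)^2/4-o(1)$ everywhere. Also $H(a\mathbf 1)/N\to-a^4/4$, because $\mathbf 1\cdot C/N=\|\zeta\|^2-\alpha\to0$.

With $\sigma=\mathbf 1$, the inequality $G(x)\le G(a\mathbf 1)$ bounds the error fraction by $g(a^2+g)/(\frac34-\delta)+o(1)$. Let $\delta\to0$. ∎

For example, at $\gamma=0.01$ a stable state with $b>0.95$ exists at $\alpha=3$.

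## IV. Retrieval, basins and the energy landscape

Stability at very weak coupling mostly reflects the inertia of the nodes. An associative memory must also correct errors, and this is governed by $K_-$.

**Theorem 2.** Fix $\gamma>1/3$. There is $\rho_1>0$, and for every $\eta$ there is $\alpha_0>0$, such that the following hold whp in either regime when $\lim\alpha<\alpha_0$.

(a) For every $\sigma\in\{\pm1\}^N$ with at most $\rho_1N$ errors, the trajectories from $\sigma$ and from $a\sigma$ converge to equilibria with at most $N\epsilon_-^{1-\eta}$ errors.

(b) Among the local minima with at most $\rho_1N$ errors, the largest number of errors is $\approx N\epsilon_-$. The number $\mathcal N$ of their distinct sign vectors satisfies $\log_2\mathcal N\approx N\epsilon_-$.

(c) At logarithmic loading with $K_-^2<\lambda<K_+^2$, there is a node whose sign, if reversed in a standard start, is never corrected.

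For $\lambda<K_-^2$, part (a) says that any $\rho_1N$ errors are removed completely, even if they are chosen with knowledge of the patterns. Just above $K_-^2$, part (c) says that a single error can be permanent. The capacity for perfect retrieval is therefore

$$p_{\rm retrieve}\sim K_-^2\,\frac N{2\ln N}.$$

At extensive loading, parts (a) and (b) establish the funnel proposed in [3]. A macroscopic region drains toward the pattern, and its bottom contains exponentially many local minima.

### A. Retrieval from corrupted inputs

*Proof of Theorem 2(a).* At an equilibrium, every node with $x_i<\theta$ has $h_i=V'(x_i)\le h_c$. So Corollary 4, with the lower signs, applies to all equilibria in $B_\rho$.

Choose $\rho$ for $\eta=1/100$. By (12), these equilibria then satisfy $\|u\|\lesssim(g+\epsilon_-^{0.49})\sqrt N$. For small $\alpha$ they thus lie in the ball required for any smaller $\eta$. It remains to trap the trajectory in $B_\rho$.

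For $x\in B_\rho$, the set $S=\{x_i<0\}$ has at most $\rho^2N$ elements. By (11) and (18),

$$H(x)-H(a\mathbf 1)\ge\tfrac14\|u_{S^c}\|^2+\tfrac\gamma2\|u_S\|^2-(Lg+\|A_S\|)\|u\|^2-O(g\sqrt N\|u\|).$$

Taking $\rho$ and then $g$ small makes this at least $\rho^2N/8$ on the boundary of $B_\rho$.

The path $M(t)\mathbf 1$ solves (1) up to a forcing $-\gamma MC$. The lower bound on the Hessian gives

$$\|x(t)-M(t)\mathbf 1\|\lesssim e^{(1+\|A\|)t}(\sqrt{\rho_1}+g)\sqrt N.$$

With (5), it also gives

$$H(x(t))-H(a\mathbf 1)\le\|\dot x\|\|u\|+O(\|u\|^2)\lesssim\sqrt N\|u\|+\|u\|^2.$$

Choose $t$ large, and then $\rho_1$ and $g$ small. At that time the state is inside $B_\rho$, with energy below that of every boundary point. It never leaves. ∎

*Proof of Theorem 2(c).* Choose $\eta$ so that $N\epsilon_+^{1-\eta}\to0$ and $N\epsilon_-^{1+\eta}\to\infty$. All nodes are then safe, and by (8) some node $i$ has $h_i^\infty<h_c-2a\delta$. Reverse this node.

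For drives on $\{i\}$ we have $n_\phi=0$. The argument of Section III B shows that no other node reaches $\theta$, and that $E_i=0$ for all time. Hence $h_i\le\hat h^-$.

In both cases of (7), $q_\infty-q\le q_\infty e^{-\tau}$. For $M_0=1$ this is the inequality $(1-\tau)e^\tau\le1$. So (19) gives

$$h_i\le h_c+Be^{-\tau},\qquad B=\frac{\gamma(\gamma a-h_c)}{2+3\gamma}.$$

Put $z=\frac13M_0e^{-\tau}$. Then $\sqrt3z+z^2\le0.69a^2$. Also $3B/M_0\le1.3a^2$, since $B\le\gamma a/3$ in general and $B\le\gamma a/4$ for $\gamma\le2$. Therefore

$$\dot z=-2a^2z\le-V'(x_c+z)-h_c-Be^{-\tau}.$$

Thus $x_c+z$ is a subsolution of the equation for $-x_i$, and it starts below $M_0$. It follows that $x_i\le-x_c$ for all time. ∎

### B. Counting the minima in the funnel

*Proof of Theorem 2(b).* For small $\rho_1$, Lemma 5(b) places all these minima in $B_\rho$. By the first part of the proof of (a), used with $\eta/2$, each has at most $n=N\epsilon_-^{1-\eta/2}$ errors. Consequently $\log_2\mathcal N\le n\log_2(eN/n)\le N\epsilon_-^{1-\eta}$.

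For the lower bounds we may assume $N\epsilon_-^{1+\eta}\ge1$. We may also decrease $\eta$ so that $(1-\eta)K_+^2>(1+\eta)K_-^2$. Let $R=\{i:|h_i^\infty|<h_c-2\delta\}$. By (8),

$$\tfrac12N\epsilon_-^{1+\eta/2}\le|R|\le N\epsilon_-^{1-\eta/2}.$$

Choose $\sigma$ arbitrarily on $R$ and equal to $1$ elsewhere. Lemma 5 produces a local minimum in $B_\rho$. By Corollary 4, it has fewer than $\rho_1N$ errors and at most $N\epsilon_-^{6/5}\le|R|/10$ exceptional nodes. Every other node of $R$ has $|h_i|<h_c-\delta$, so by Lemma 5(a) it has the sign $\sigma_i$.

Taking $\sigma=-1$ on $R$ gives at least $0.9|R|$ errors. Moreover, the Hamming balls of radius $|R|/10$ about the resulting sign vectors cover $\{\pm1\}^R$. Each ball contains at most $2^{|R|/2}$ points, so $\mathcal N\ge2^{|R|/2}$. ∎

## V. A comment on the earlier simulations

Both factors of $K_+$ decrease with $\gamma$. The equation $K_+=1$ reduces to

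$$27\gamma^4=16(1+\gamma),$$

whose positive root is $\gamma_*\simeq1.05$. This is where the error-free capacities of the BGN and the HN cross. As $\gamma\to0$, $K_+^2\sim4/(27\gamma^2)$. As $\gamma\to\infty$, $K_\pm^2\to4/9$, so strong coupling does not recover the Hopfield value.

Without amplification, the sign-flip criterion of [3] would give the constant $1+h_c/(\gamma a)$, which favours the BGN at every coupling. McGraw and Menzinger raised the possibility that the dynamics amplifies crosstalk. The factor $\Lambda$ confirms and quantifies this.

| $\gamma$ | $K_+^2$ | $K_-^2$ | $0.148\,K_+^2$ | Simulations in [3] |
|---|---|---|---|---|
| $1/3$ | $256/81$ | $0$ | $0.47$ | not reported |
| $1/2$ | $1.95$ | $0.10$ | $0.29$ | few errors up to $\alpha\simeq0.3$ |
| $1$ | $1.04$ | $0.34$ | $0.15$ | $\alpha_c\simeq0.17$ |
| $2$ | $25/36$ | $4/9$ | $0.10$ | $\alpha_c\simeq0.1$ |

The fourth column multiplies the Hopfield capacity quoted in [3] by $K_+^2$. This is an extrapolation beyond the range of our theorems. It has no adjustable parameter, and it is close to all three reported values.

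## VI. Discussion

The BGN has two capacities, one for keeping a pattern and one for restoring it, and (3) gives both. For $1/3<\gamma<\gamma_*$, the network stores more error-free patterns than the HN, by a factor approaching $256/81$. At those loadings it still removes all but a vanishing fraction of a macroscopic set of input errors. It does not remove every error, since $K_-<1$ at all couplings. The trade-off is expressed by $K_++K_-=2/\Lambda$: hysteresis moves the two constants equally in opposite directions, and amplification lowers both.

Three limitations should be noted.

- At extensive loading we determine the leading exponent as $g\to0$. We obtain neither the prefactor nor a numerical value of $g_0$.
- At fixed $\alpha$, Theorem 1(b) follows the trajectory for a time exponential in $g^{-2}$, but not forever. For $\gamma>1/3$ and small $\alpha$, the final state is controlled by the weaker bound of Theorem 2(a). The statements about local minima involve no such restriction.
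- We do not decide whether the blackout observed in [3] is a true first-order transition, or whether it disappears at weak coupling. Proposition 6 does show that, as $\gamma\to0$, stable states of high overlap survive to loadings of order $\gamma^{-2}$.

## References

1. V. Chinarov and M. Menzinger, BioSystems **55**, 137 (2000).
2. P. N. McGraw and M. Menzinger, *Bistable Gradient Networks in the Thermodynamic Limit*, arXiv:cond-mat/0203568.
3. P. McGraw and M. Menzinger, *Bistable Gradient Networks II: Storage Capacity and Behaviour Near Saturation*, arXiv:cond-mat/0205465.
4. R. J. McEliece, E. C. Posner, E. R. Rodemich and S. S. Venkatesh, IEEE Trans. Inf. Theory **33**, 461 (1987).
5. A. Bovier, J. Appl. Probab. **36**, 941 (1999).
6. D. J. Amit, H. Gutfreund and H. Sompolinsky, Ann. Phys. **173**, 30 (1987).
7. J. Feng, M. Shcherbina and B. Tirozzi, *On the Critical Capacity of the Hopfield Model*, Commun. Math. Phys. **216**, 139 (2001); arXiv:math-ph/0012038.
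8. L. Wang and J. Ross, Proc. Natl. Acad. Sci. USA **87**, 988 (1990).
9. H. Yanai and Y. Sawada, Neural Networks **3**, 223 (1990).
10. M. Shiino and T. Fukai, J. Phys. A **25**, L375 (1992).
11. T. Aonishi, M. Okada, K. Mimura and Y. Yamamoto, J. Appl. Phys. **124**, 152129 (2018).
12. M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).
13. C. Ma, K. Wang, Y. Chi and Y. Chen, Found. Comput. Math. **20**, 451 (2020).
14. C. M. Newman, Neural Networks **1**, 223 (1988).
15. J. Komlós and R. Paturi, Neural Networks **1**, 239 (1988).
16. R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).
17. M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991).
18. A. Mielke and F. Theil, Nonlinear Differ. Equ. Appl. **11**, 151 (2004).
19. Y. Q. Yin, Z. D. Bai and P. R. Krishnaiah, Probab. Theory Relat. Fields **78**, 509 (1988).
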